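\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\hn}{\mathcal H^{N-1}}
\newcommand{\CC}{\mathbf C}
\newcommand{\XX}{\mathcal X}
\newcommand{\WW}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\sd}{\mathsf d}
\newcommand{\res}{\,\llcorner\,}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}}

\title[Stability and minimality for the Mumford-Shah functional]
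{Stable critical points of the Mumford-Shah functional with junctions and crack tips are local minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A critical point of the Mumford-Shah functional with positive definite second variation is shown to be a local minimizer in $L^1$, in every dimension. The discontinuity set may have triple, tetrahedral, and higher simplicial junctions, and it may meet the Dirichlet or the Neumann boundary. In the plane it may also have crack tips, so that every interior singularity of a planar minimizer is allowed. Positivity of the second variation turns out to be equivalent to quadratic growth of the energy in $L^1$, and the optimal growth constant is identified. All such critical points, stable or not, are proved to be minimizers in small balls.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the passage from infinitesimal stability to local minimality for the homogeneous Mumford-Shah functional
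$$
F(u,K)=\int_{\Om\setminus K}|\nabla u|^2\,dx+\hn(\Om\cap K),\qquad \Om\subset\R^N,\quad N\ge2 .
$$

Second order conditions for $F$ were introduced by Cagnetti, Mora, and Morini \cite{CMM}, who computed the second variation along deformations of a smooth portion of $K$. Their sufficiency theorem \cite[Theorem~5.1]{CMM} says that, if $N\le3$, a critical point with positive definite second variation is minimal with respect to $C^2$-small deformations of that portion. For $N>3$ they need smallness in $C^{2,\alpha}$. They asked whether a stronger minimality property holds.

Bonacini and Morini \cite{BM} proved minimality among all $L^1$-close competitors when $N=2$ and $K$ consists of disjoint smooth curves ending on the Neumann boundary. They left open the cases of triple junctions and crack tips. For planar triple junctions, Cristoferi \cite{Cr} obtained minimality with respect to small diffeomorphic deformations. Related planar results concern configurations without cracks \cite{CGP,BFG} and, for the length functional alone, networks of segments \cite{FHLS}. Minimality in small domains was proved by calibration for regular arcs \cite{MM} and for three segments meeting at a point \cite{Mo}. The model crack tip is a minimizer by a theorem of Bonnet and David \cite{BD}, but it has no calibration \cite{CP}.

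Here we treat every dimension, and singular discontinuity sets. We allow $K$ to be locally diffeomorphic to any simplicial cone; for $N=3$ these are exactly the soap film singularities. For $N=2$ we also allow crack tips. By the recent solution of the Mumford-Shah conjecture \cite{De,OAI}, in the interior of a planar domain our regularity assumptions are then necessary for local minimality (Remark~\ref{rm:plane}).

An infinitesimal variation consists of a vector field $X$, which moves $K$, and a function $w$, which is added to $u$. It changes $u$ by the measure $w-X\cdot Du$ to first order, and the energy by a quadratic form $Q(X,w)$ to second order. Suppose for simplicity that the Dirichlet datum fixes the additive constant in each component of $\Om\setminus K$. Our main result (Theorem~\ref{th:main}) is the identity
\begin{equation}\label{intro}
\liminf_{v\to u\text{ in }L^1}\frac{F(v)-F(u)}{\|v-u\|_{L^1}^2}
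=\min\big\{Q(X,w):\ |w-X\cdot Du|(\Om)=1\big\},
\end{equation}
where $v$ ranges over uniformly bounded $SBV$ functions. The right-hand side is positive if and only if the second variation is positive definite. Thus strict stability implies $L^1$-local minimality, with a quantitative estimate whose exponent and asymptotic constant are optimal. We also prove that every critical point in our class is the unique minimizer in small balls (Theorem~\ref{th:small}). In the setting of \cite{CMM}, where an arbitrary singular set is kept fixed, we remove the restriction $N\le3$ and replace $C^2$ by $W^{1,\infty}$ (Proposition~\ref{prop:lip}).

To prove \eqref{intro} we straighten the jump set of a competitor by a bi-Lipschitz map, up to a set whose measure is of second order. We show that the remaining small cracks release a negligible amount of bulk energy, and we pass to the limit in the normalized energy increment. This scheme is in the spirit of the sufficiency theorem of Grabovsky and Mengesha \cite{GM} for integral functionals. The straightening adapts the classical Lipschitz approximation by maximal functions to junctions, and the area is estimated by approximate versions of the paired calibrations of Lawlor and Morgan \cite{LM}. Regularity theory for minimizers is used only at crack tips, through a penalization of the kind employed in \cite{AFM,BM}.

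Two cases remain outside our results: crack fronts in dimension $N\ge3$, for which we know of no analogue of Theorem~\ref{th:known}(c), and tangential contact of $K$ with $\partial\Om$.

Section~\ref{prel} contains the notation and the known results that we use. In Section~\ref{sec:var} we define the second variation and state the main theorem. The straightening is constructed in Section~\ref{sec:str} and applied to sequences of competitors in Section~\ref{sec:lin}. The minimality results are deduced in Section~\ref{sec:min}.

\section{Notation and preliminaries}\label{prel}

Integrals over hypersurfaces are taken with respect to $\hn$. The letters $C$ and $c$ denote positive constants independent of the index $n$ of a sequence. For a matrix $A$ we write $A[\xi,\eta]=A\xi\cdot\eta$, and $D_S$ is the tangential differential on a rectifiable set $S$. We refer to \cite{AFP} for $BV$ and $SBV$ functions.

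\medskip\noindent{\bf Competitors.}
Let $\Om$ be a bounded connected Lipschitz domain, let $\partial_D\Om\subset\partial\Om$ be closed, and let $\partial_N\Om:=\partial\Om\setminus\partial_D\Om$. The Dirichlet datum is the trace of the critical point $u$ under study. For $v\in SBV(\Om)$, with jump set $J_v$, we put
$$
S_v:=J_v\cup\{x\in\partial_D\Om:\ v(x)\ne u(x)\},\qquad F(v):=\int_\Om|\nabla v|^2+\hn(S_v).
$$
Truncation at a level $M>\|u\|_\infty$ does not increase $F$. The truncations of a classical competitor $(v,K')$ of finite energy with $v=u$ on $\partial_D\Om$ belong to $SBV(\Om)$ and have energy at most $F(v,K')$. Hence our minimality results apply to these competitors too.

\medskip\noindent{\bf Measures.}
We identify functions with measures, and $\|\cdot\|_1$ denotes the total mass. Let $\sigma=\sigma^a+\sigma^s$ be the Lebesgue decomposition. We write $\sigma_n\Rightarrow\sigma$ if $\sigma_n=a_n+s_n$, where $a_n\to\sigma^a$ in $L^1$, $s_n\wto\sigma^s$ weakly$^*$, and $\|s_n\|_1\to\|\sigma^s\|_1$. By a partition of unity this can be checked locally in $\overline\Om$. Lower semicontinuity and the triangle inequality then give
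\begin{equation}\label{strict}
\|\sigma_n-z\|_1\to\|\sigma-z\|_1\qquad\text{for every }z\in L^1(\Om).
\end{equation}

\medskip\noindent{\bf Simplicial cones and partitions.}
Let $1\le m\le N$, $\ell_0:=0$, and $\ell_i(y):=y_i$ for $1\le i\le m$. We set
$$
\CC_i:=\{\ell_i>\ell_j\text{ for all }j\neq i\},\qquad \CC_{ij}:=\overline{\CC_i}\cap\overline{\CC_j},\qquad \CC:=\bigcup_{i<j}\CC_{ij},
$$
and $n_{ij}$ is the unit vector in the direction of $\nabla(\ell_j-\ell_i)$. Up to a linear map, $\CC$ is a hyperplane if $m=1$, a triple junction if $m=2$, and a tetrahedral junction if $m=3$.

For a partition $E=(E_0,\dots,E_m)$ into sets of finite perimeter we put $E_{ij}:=\partial^*E_i\cap\partial^*E_j$ and $\partial E:=\bigcup_{i<j}E_{ij}$. On $E_{ij}$, $i<j$, the normal $\nu_E$ points into $E_j$. In an integral over $\partial E$, the indices $ij$ are those of the interface containing the point of integration.

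\begin{lemma}\label{lm:iso}
Let $D$ be a ball centred at $0$, or its half $\{y_N>0\}$. Let $E^n\to(\CC_i)_i$ in $L^1(D)$, and let $t_n$ be the measure of the part of $\partial E^n$ outside the hyperplanes $\{\ell_i=\ell_j\}$. Then for large $n$
$$
|D(1_{E^n_i}-1_{\CC_i})|(D)+|D\cap(E^n_i\triangle\CC_i)|^{\frac{N-1}N}\le Ct_n .
$$
In particular, outside a set of measure $Ct_n$ the two partitions have the same interfaces, with the same phases on each side.
\end{lemma}

\begin{proof}
The hyperplanes cut $D$ into finitely many convex chambers. In each chamber $1_{E_i^n}-1_{\CC_i}$ has variation at most $t_n$ and vanishes on more than half of the volume. The Sobolev-Poincar\'e and trace inequalities bound its $L^{N/(N-1)}$-norm and the $L^1$-norm of its trace by $Ct_n$.
\end{proof}

\noindent{\bf Planar minimizers.}
The model crack tip is
$$
K_*:=(-\infty,0]\times\{0\},\qquad u_*(r,\vartheta):=\sqrt{2r/\pi}\,\sin(\vartheta/2),\quad|\vartheta|<\pi .
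$$
By a {\em penalized minimizer} we mean a minimizer of $F(v)+\lambda\int|v-g|^2$ under compactly supported perturbations in an open subset of $\R^2$. Bounds on $\lambda$, $\|g\|_\infty$, and $\|v\|_\infty$ are regarded as fixed. The set $K_v:=\overline{J_v}$ differs from $J_v$ by a null set and satisfies a uniform density lower bound \cite{AFP}.

\begin{theorem}\label{th:known}
The following facts hold for $N=2$.
\begin{itemize}
\item[(a)] The function $u_*$ minimizes $F$ under compactly supported perturbations.
\item[(b)] If $v_n$ are penalized minimizers, $x_n\in K_{v_n}$ stay in a compact subset of their domain, and $r_n\to0$, then a subsequence of $(K_{v_n}-x_n)/r_n$ converges locally in the Hausdorff distance to the singular set of a generalized global minimizer. If this set is connected, it is a line, a half-line, or three half-lines with a common origin.
\item[(c)] There is $\e_0>0$ with this property: if $r\le\e_0$ and $K_v\cap B_{2r}(x)$ is within Hausdorff distance $\e_0r$ of a radius of $B_{2r}(x)$, then $K_v\cap B_r(x)$ is a single arc with one endpoint in $B_r(x)$. The same holds, for all $r$, for generalized global minimizers.
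\item[(d)] If the sets $K_{v_n}$, or their rescalings in {\rm(b)}, converge to a set which near $x$ is a $C^1$ curve without endpoints, then near $x$ they are curves converging in $C^1$.
\end{itemize}
\end{theorem}

Part (a) is due to \cite{BD}; see also \cite{DDF}. For (b) see \cite[Theorems~2.2.3 and~1.4.6]{DF}, and for (c) see \cite[Theorems~1.3.3 and~1.4.1]{DF}. Part (d) is the $\e$-regularity theorem at flat points with its uniform $C^{1,\alpha}$ estimate; see \cite[Chapter~8]{AFP} and \cite[Theorem~2.2]{BM}.

\section{The second variation}\label{sec:var}

We first describe the configurations that we consider.

\begin{definition}\label{def:reg}
Let $K\subset\overline\Om$ be compact and let $u\in H^1(\Om\setminus K)$ be bounded. The pair $(u,K)$ is {\em piecewise regular} if there is a finite set of {\em tips} $P\subset K\cap\Om$, empty if $N\ge3$, such that the following hold.
\begin{itemize}
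\item[(i)] Near each $p\in P$ the set $K$ is a $C^2$ arc ending at $p$. Each $x\in K\setminus P$ has a {\em chart}, that is, a $C^2$ diffeomorphism $\chi$ of a neighbourhood $V$ onto a ball $B$ centred at $\chi(x)=0$, such that $K\cap V=\chi^{-1}(\CC)\cap\overline\Om$ for some $m$.
\item[(ii)] If $x\in K\cap\partial\Om$, then $m<N$, $\chi(V\cap\Om)=B\cap\{y_N>0\}$, and $V\cap\partial\Om$ is a $C^3$ hypersurface contained either in $\partial_D\Om$ or in $\partial_N\Om$.
\item[(iii)] $|\nabla u|\le C\omega$, where $\omega:=1+\sum_{p\in P}|x-p|^{-1/2}$.
\item[(iv)] At each $x\in K\setminus P$ the limits of $u$ from the $m+1$ phases $\chi^{-1}(\CC_i)$ are distinct.
\end{itemize}
\end{definition}

In a chart we put $K_{ij}:=K\cap\chi^{-1}(\CC_{ij})$, and $\nu_{ij}$ is the normalized gradient of $(\ell_j-\ell_i)\circ\chi$. We orient $K_{ij}$, $i<j$, by $\nu:=\nu_{ij}$.

Fix a small neighbourhood $\Sigma$ of $K\cap\partial_N\Om$ in $\partial_N\Om$. Fix also $\sd\in C^3_c(\R^N\setminus P)$ equal to the signed distance from $\partial\Om$ near $\overline\Sigma$, with $\sd=0$ if $\Sigma$ is empty. A Lipschitz field $X$ is {\em admissible} if it is tangent to $\Sigma$ and vanishes on $\partial\Om\setminus\Sigma$. Let $\XX$ be the completion of the admissible fields in the norm
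$$
\|X\|^2:=\int_\Om\omega^2(|X|^2+|DX|^2)+\int_K(|X|^2+|D_KX|^2).
$$
The values $X(p)$ at the tips are continuous functionals on $\XX$. We call $X$ {\em trivial} if $X\cdot\nu=0$ on $K$ and $X=0$ on $P$. We also set
$$
\WW:=\{w\in H^1(\Om\setminus K):\ w=0\text{ on }\partial_D\Om\},\qquad
\ZZ:=\{z\in\WW:\ \nabla z=0\},\qquad \|\sigma\|_*:=\min_{z\in\ZZ}\|\sigma-z\|_1 .
$$
The space $\ZZ$ has finite dimension, and $F(u+z)=F(u)$ for small $z\in\ZZ$.

For a matrix $G$ let
$$
A(G):=\det(I+G)(I+G)^{-1}(I+G)^{-T}=I+A_1(G)+A_2(G)+O(|G|^3),
$$
with $A_k$ homogeneous of degree $k$. Let $R(G)$ be the sum of the terms of degree at least two in the polynomial $\cof(I+G)$, and let $R_2(G)$ be its quadratic part. The vectors $\cof(I+G)\nu$, $R(G)\nu$, and $R_2(G)\nu$ depend only on the restriction of $G$ to $\nu^\perp$. If $\Phi=I+X$ is an orientation preserving bi-Lipschitz map of $\overline\Om$, the energy of $((u+w)\circ\Phi^{-1},\Phi(K))$ is
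\begin{equation}\label{pull}
\int_\Om A(DX)[\nabla(u+w),\nabla(u+w)]+\int_K|\cof(I+DX)\nu| .
\end{equation}
Its expansion leads to the following forms, where $\theta$ is a weight:
\begin{align*}
L(X)&:=\int_\Om A_1(DX)[\nabla u,\nabla u]+\int_K\dv_KX,\\
Q_\theta(X,w)&:=\int_\Om\theta\big(A_2(DX)[\nabla u,\nabla u]+2A_1(DX)[\nabla u,\nabla w]+|\nabla w|^2\big)\\
&\qquad+\int_K\theta\big(\tfrac12|(D_KX)^T\nu|^2+\nu\cdot R_2(DX)\nu\big),\\
Q(X,w)&:=Q_1(X,w)+L(Z(X)),\qquad Z(X):=-\tfrac12\nabla^2\sd[X,X]\,\nabla\sd .
\end{align*}
The term $L(Z(X))$ accounts for the curvature of the Neumann boundary. The quadratic form $Q$ is continuous on $\XX\times\WW$.

\begin{definition}\label{def:crit}
A piecewise regular pair is a {\em critical point} if $\int_\Om\nabla u\cdot\nabla w=0$ for every $w\in\WW$ and $L(X)=0$ for every admissible $X$. Its {\em second variation} is
$$
\delta^2\!F[X]:=2\min_{w\in\WW}Q(X,w).
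$$
It is {\em positive definite} if $\delta^2\!F[X]>0$ for every nontrivial $X\in\XX$.
\end{definition}

\begin{remark}\label{rm:same}
For smooth $X$, formula \eqref{pull} shows that $\delta^2\!F[X]$ is the second derivative of the energy along the flow of $X$, with the function chosen optimally at each time. This is the notion of \cite[Definition~3.5]{CMM}. If $K$ is smooth and $u$ is smooth up to $K$, then $\delta^2\!F[X]$ is therefore the quadratic form of \cite{CMM}, or of \cite{BM} in the Neumann case, evaluated at $X\cdot\nu$. The identity extends to $\XX$ by density, so the positivity conditions of those papers imply ours. Unlike those forms, $Q$ involves no second derivatives of $u$, which may be unbounded at a junction.
\end{remark}

\begin{remark}\label{rm:plane}
Given (i)--(iii), condition (iv) is necessary for minimality in small balls. If two limits coincide at $x$, one can remove a disc of radius $cr$ from the corresponding face in $B_r(x)$. This saves an area $cr^{N-1}$ at a bulk cost $Cr^N$.

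If $N=2$, every bounded $L^1$-local minimizer satisfies Definition~\ref{def:reg} in the interior of $\Om$. Indeed, it is a minimizer in small balls. By \cite{De,OAI} its discontinuity set consists of arcs, tips, and triple junctions, and the arcs are $C^2$ up to their endpoints \cite[Theorem~1.3.3]{DF}. This gives (i), and (iii) follows by conformal mapping. We shall not use this remark.
\end{remark}

From now on $(u,K)$ is a critical point and $M>\|u\|_\infty$ is fixed. Our main result is the following.

\begin{theorem}\label{th:main}
Let $N\ge2$. Then
\begin{equation}\label{main}
\liminf_{v\to u}\frac{F(v)-F(u)}{\|v-u\|_*^2}=\kappa:=\min\big\{Q(X,w):\ X\in\XX,\ w\in\WW,\ \|w-X\cdot Du\|_*=1\big\},
\end{equation}
where $v\to u$ in $L^1(\Om)$ with $v\in SBV(\Om)$, $|v|\le M$, and $v-u\notin\ZZ$. The minimum is attained, and $\kappa>0$ if and only if the second variation is positive definite. In that case there is $\delta>0$ such that $F(v)>F(u)$ for every $v\in SBV(\Om)$ with $\|v-u\|_1<\delta$ and $v-u\notin\ZZ$.
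\end{theorem}

We record two classical consequences of criticality. Test $L=0$ with fields concentrated near a stratum of codimension two away from $P$. The bulk term disappears in the limit because $\nabla u$ is bounded there, and we obtain
\begin{equation}\label{angles}
\nu_{ij}+\nu_{jk}+\nu_{ki}=0\ \text{ on }K_{ij}\cap K_{jk},\qquad \nu_{ij}\text{ is tangent to }\partial\Om\ \text{ on }K_{ij}\cap\partial_N\Om .
\end{equation}

Next let $p=0$ be a tip at which $K$ is tangent to $K_*$. Let $\Lambda$ rotate each small circle centred at $0$ so as to map $K_*$ to $K$. As $s\to0$, the maps $\Lambda(sx)/s$ tend to $I$ locally in $W^{1,\infty}$, and in $C^2$ away from $0$. The complex square root transforms the slit disc into a domain which is $C^{1,\alpha}$ near $0$, where the solution of the Neumann problem is $C^{1,\alpha}$. Hence
\begin{equation}\label{asym}
\nabla(u\circ\Lambda)=k\nabla u_*+o(|x|^{-1/2})
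\end{equation}
for some $k\in\R$. The equation $L=0$ passes to the blow-up $ku_*$. It also holds for $u_*$, so $k=\pm1$.

The next lemma computes the first order change of $u$ under a deformation.

\begin{lemma}\label{lm:transp}
Let $O\subset\overline\Om$ be relatively open and let $\e_n\to0$. Let $\Phi_{n,t}:O\to\overline\Om$, $t\in[0,1]$, be uniformly bi-Lipschitz maps which preserve $\Om$ and $\partial\Om$, are $C^1$ in $t$, and satisfy $\Phi_{n,0}=I$. Assume that, uniformly in $t$,
$$
\Phi_{n,t}\to I\ \text{ in }L^\infty(O),\ H^1(O),\ H^1(K\cap O),\qquad \partial_t\Phi_{n,t}/\e_n\to X\ \text{ in }L^2(O),\ L^2(K\cap O).
$$
Then $(u\circ\Phi_{n,1}^{-1}-u)/\e_n\Rightarrow-X\cdot Du$ locally in $O$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_{n,t}$ and $u_t=u\circ\Phi^{-1}$, so that $\partial_tu_t=-(\partial_t\Phi\circ\Phi^{-1})\cdot Du_t$. The absolutely continuous part of this measure is $-(\partial_t\Phi\cdot(D\Phi)^{-T}\nabla u)\circ\Phi^{-1}$. The singular part is the image under $\Phi$ of $-(u^+-u^-)\,\partial_t\Phi\cdot\cof(D\Phi)\nu\,\hn\res K$. After division by $\e_n$, the former converges in $L^1$ to $-X\cdot\nabla u$, and the density of the latter converges in $L^1(K)$ to $-(u^+-u^-)X\cdot\nu$. It remains to integrate in $t$.
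\end{proof}

\begin{proposition}\label{prop:upper}
Let $(X,w)\in\XX\times\WW$.
\begin{itemize}
\item[(a)] If $\|w-X\cdot Du\|_*=1$, the lower limit in \eqref{main} is at most $Q(X,w)$.
\item[(b)] If $u$ minimizes $F$, then $Q(X,w)\ge0$.
\item[(c)] If $\|w-X\cdot Du\|_*=0$, then $X$ is trivial.
\end{itemize}
\end{proposition}

\begin{proof}
Let first $X$ be admissible and $w$ bounded, and put
$$
\Phi_t(x):=x+tX-\big(\sd(x+tX)-\sd(x)-t\nabla\sd(x)\cdot X\big)\nabla\sd(x+tX).
$$
For $x\in\Sigma$ this is the projection of $x+tX$ on $\partial\Om$. Thus, for small $t$, $\Phi_t$ is a bi-Lipschitz map of $\overline\Om$ which fixes $\partial_D\Om$, and $\Phi_t=I+tX+t^2Z(X)+o(t^2)$ in $W^{1,\infty}$. By \eqref{pull} and criticality, $v_t:=(u+tw)\circ\Phi_t^{-1}$ satisfies $F(v_t)\le F(u)+t^2Q(X,w)+o(t^2)$. By Lemma~\ref{lm:transp} and \eqref{strict}, $\|v_t-u\|_*/t\to\|w-X\cdot Du\|_*$ as $t\downarrow0$. Now (a) and (b) follow by density.

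In (c), the singular part gives $X\cdot\nu=0$. The absolutely continuous part gives $X\cdot\nabla u\in H^1(\Om\setminus K)$, so $|X\cdot\nabla u|^2/|x-p|$ is integrable near a tip $p$. By Hardy's inequality on rays, so is $|X-X(p)|^2\omega^2/|x-p|$. Hence $|X(p)\cdot\nabla u|^2/|x-p|$ is integrable, which by \eqref{asym} forces $X(p)=0$.
\end{proof}

At a tip the bulk and surface parts of $Q$ have the same scaling. We need to know that the surface part dominates. The associated linearized system is analysed in \cite{AM,DFG}; for our purposes a test function suffices.

\begin{lemma}\label{lm:gard}
Let $c_0:=\frac12(1-8/\pi^2)$ and $p\in P$. If $X\in\XX$ and $w\in\WW$ are supported in $B_s(p)$ and $X(p)=0$, then
$$
Q(X,w)\ge c_0\int_K|(D_KX)^T\nu|^2-\eta(s)\big(\|X\|^2+\|\nabla w\|^2_{L^2}\big),
$$
where $\eta(s)\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
After composition with $\Lambda$, by \eqref{asym} it suffices to prove the inequality for $(u_*,K_*)$ in $B_1$ with $\eta=0$. Since $X(0)=0$, by density we may assume $X\in C^\infty_c(B_1\setminus\{0\})$. Let $\varphi(r):=X\cdot\nu$ on $K_*$. By \cite[Theorem~3.6, Remark~3.7, and Corollary~3.12]{CMM} there is $v_\varphi\in H^1(B_1\setminus K_*)$ such that
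$$
2Q(X,w)\ge\int_0^1|\varphi'|^2-2\int|\nabla v_\varphi|^2,\qquad
\int|\nabla v_\varphi|^2=\int_0^1\varphi\,(\partial_ru_*^+\partial_rv_\varphi^+-\partial_ru_*^-\partial_rv_\varphi^-).
$$
Write $\varphi=\sqrt r\,\psi(\log r)$ and $h:=\psi(\log r)\,\vartheta/(\pi\sqrt{2\pi})$. Then $h^\pm=\varphi\,\partial_ru_*^\pm$, so the last integral equals $\pm\int\det(\nabla h,\nabla v_\varphi)$. Consequently
$$
2\int|\nabla v_\varphi|^2\le2\int|\nabla h|^2=\int_\R\Big(\frac23|\psi'|^2+\frac2{\pi^2}\psi^2\Big)
\le\frac8{\pi^2}\int_\R\Big(|\psi'|^2+\frac14\psi^2\Big)=\frac8{\pi^2}\int_0^1|\varphi'|^2 ,
$$
and the inequality follows.
\end{proof}

\section{Straightening of partitions}\label{sec:str}

This section is purely geometric. The {\em tilt measure} of a partition $E$ is $|\nu_E-n_{ij}|^2\,\hn\res\partial E$. Let $B'\subset\subset B$ be balls centred at $0$, and let $E^n$ be partitions of $B$, with tilt measures $\mu_n$, such that
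$$
E^n\to(\CC_i)_i\ \text{ in }L^1(B),\qquad\mu_n(B)\to0 .
$$
We speak of the {\em Dirichlet case} if $m<N$ and $E^n=(\CC_i)_i$ in $\{y_N<0\}$. We identify $\R^m$ with $\R^m\times\{0\}\subset\R^N$.

\begin{proposition}\label{prop:str}
Let $h_n:=\int_{\partial E^n}|\ell_i-\ell_j|$ and assume $\mu_n(B)+h_n^2\le C\e_n^2$, with $0<\e_n\to0$. For every $\tau>0$ and all large $n$ there are maps $Y_n:\R^N\to\R^m$ such that
\begin{itemize}
\item[(a)] $\Lip Y_n\le\tau$, $Y_n\to0$ uniformly, and $Y_n=0$ on $\{y_N\le0\}$ in the Dirichlet case;
\item[(b)] $I+Y_n$ maps $B'\cap\partial E^n$ into $\CC$, except for a set of measure $C\e_n^2$;
\item[(c)] $\int_{B'\cap\partial E^n}(|Y_n|^2+|D_{\partial E^n}Y_n|^2)\le C\e_n^2$;
\item[(d)] $Y_n/\e_n$ is precompact in $H^1(B')$, and $\|Y_n\|_{L^1(B')}\le C(h_n+\e_n^2)$.
\end{itemize}
\end{proposition}

The proof requires three lemmas. The first says that partitions without tilt are translates of the cone, possibly with some phases missing.

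\begin{lemma}\label{lm:rig}
A partition $E$ of $B_{2r}(y)$ with tilt measure $\mu$ satisfies
\begin{equation}\label{per}
\hn(\partial E\cap B_r(y))\le Cr^{N-1}+C\mu(B_{2r}(y)).
\end{equation}
Consider a sequence of partitions of open sets invading an open convex set $D$, whose tilt measures tend to zero locally. Then a subsequence converges in $L^1_{loc}(D)$ to a partition
\begin{equation}\label{transl}
\hat E_i=\{\ell_i+b_i>\ell_j+b_j\text{ for all }j\ne i\},\qquad b_i\in[-\infty,+\infty),
\end{equation}
and the area measure of each interface converges locally weakly$^*$ to $\hn\res\hat E_{ij}$.
\end{lemma}

\begin{proof}
The field $g:=\sum_i1_{E_i}\nabla\ell_i$ satisfies $Dg=|\nabla(\ell_j-\ell_i)|\,n_{ij}\otimes\nu_E\,\hn\res\partial E$. Since $n_{ij}\cdot\nu_E=1-\frac12|\nu_E-n_{ij}|^2$, testing $\dv g$ with a cut-off function gives \eqref{per}.

A subsequence of the partitions therefore converges, and the interface measures converge to some $\sigma_{ij}\ge0$. By the Cauchy-Schwarz inequality the limit field satisfies
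$$
D\hat g=\sum_{i<j}|\nabla(\ell_j-\ell_i)|\,n_{ij}\otimes n_{ij}\,\sigma_{ij}.
$$
Thus $\hat g$ is the gradient of a convex function. Its only slopes are the $\nabla\ell_i$, so this function is $\max_i(\ell_i+b_i)$. The matrices $n_{ij}\otimes n_{ij}$ are linearly independent, which identifies $\sigma_{ij}$.
\end{proof}

In the sequel a map $c$ with values in $\R^m$ has components $c_1,\dots,c_m$, and $c_0:=0$. Thus $\ell_i\circ(I+c)=\ell_i+c_i$.

\begin{lemma}\label{lm:lip}
For every $\tau>0$ and all large $n$ there are maps $c^n:\R^N\to\R^m$ satisfying property {\rm(a)} of Proposition~\ref{prop:str}, such that $Dc^n\to0$ in measure on $B$ and
$$
\ell_i+c_i^n=\ell_j+c^n_j\quad\text{on }B'\cap E^n_{ij},\text{ except for a set of measure }C\mu_n(B).
$$
\end{lemma}

\begin{proof}
We omit the index $n$. For $\eta\in(0,1)$ let $G_{ij}(\eta)$ be the set of $y\in E_{ij}$ such that $\mu(B_r(y))\le\eta r^{N-1}$ for all $r>0$. The following three steps apply to every $B'\subset\subset B$.

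\step{Step 1. The bad set.}
For $y\in B'\cap E_{ij}\setminus G_{ij}(\eta)$ choose $r_y$ with $\mu(B_{r_y}(y))>\eta r_y^{N-1}$, larger than half the supremum of such radii. These radii tend to zero as $n\to\infty$, and \eqref{per} gives $\hn(\partial E\cap B_{5r_y}(y))\le Cr_y^{N-1}$. By Vitali's lemma, every Borel set $W$ of such points satisfies
\begin{equation}\label{bad}
\hn(W)\le C\eta^{-1}\mu\Big(\bigcup_{y\in W}B_{r_y}(y)\Big).
\end{equation}

\step{Step 2. A density estimate.}
There are $\eta_0,\gamma>0$ such that
\begin{equation}\label{dens}
|E_i\cap B_r(y)|\ge\gamma r^N\qquad\text{for }y\in G_{ij}(\eta_0),\ B_r(y)\subset B .
\end{equation}
Choose $\gamma<\min_i|\CC_i\cap B_{1/2}|$. A phase in \eqref{transl} satisfies $\hat E_i+\CC_i\subset\hat E_i$, so it does not meet $B_{1/2}$ if $|\hat E_i\cap B_1|\le\gamma$. By Lemma~\ref{lm:rig} and scaling, for small $\eta_0$ the inequality $|E_i\cap B_r(y)|\le\gamma r^N$ implies the same inequality for $r/2$. Iteration would contradict the fact that $E_i$ has density $\frac12$ at $y$. This proves \eqref{dens}.

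By \eqref{dens} and the $L^1$-convergence, the sets $B'\cap G_{ij}(\eta_0)$ approach $\CC_{ij}$ uniformly as $n\to\infty$.

\step{Step 3. Induction on the phases.}
We prove the following for $k=0,\dots,m$. For every $\tau$ and $B'$ there is $\eta\le\eta_0$ such that, for large $n$, there are functions $c_0=0,c_1,\dots,c_k$ satisfying (a) and
$$
\ell_i+c_i=\ell_j+c_j\qquad\text{on }B'\cap G_{ij}(\eta),\quad i,j\le k .
$$
The case $k=0$ is empty. For the inductive step, apply the statement for $k-1$ in a slightly larger ball with $\tau':=\tau/(2L+2)$, where $L$ is a dimensional constant fixed below. Call $\eta'$ the resulting threshold. We must define
$$
c_k:=\ell_i+c_i-\ell_k\qquad\text{on }B'\cap G_{ik}(\eta),\quad i<k,
$$
and, in the Dirichlet case, $c_k:=0$ on $\{y_N<0\}$. By Step~2 these values tend to zero uniformly. It suffices to show that they are $\tau$-Lipschitz for some $\eta\le\eta'$ and all large $n$, since $c_k$ can then be extended to $\R^N$ with the same bounds.

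Otherwise, along a sequence $\eta\to0$, $n\to\infty$, there are points $x,y$ with $|c_k(x)-c_k(y)|>\tau r$, where $r:=|x-y|\to0$. We may assume $x\in G_{ik}(\eta)$. Up to a subsequence, the partitions $(E-x)/r$ converge to a partition \eqref{transl} of $\R^N$, and $(y-x)/r\to\hat y$. By \eqref{dens} the origin lies in the closures of $\hat E_i$ and $\hat E_k$. We can thus normalize $b_i=b_k=0=\max_lb_l$.

Suppose that $y\in G_{jk}(\eta)$. Then \eqref{dens} gives $b_j=(\ell_k-\ell_j)(\hat y)\ge-2$. If $j\ne i$, consider the point of $\R^m$ where $\ell_j-\ell_i=-b_j$ and $\ell_l-\ell_i=-1$ for $l\ne i,j$. It lies in the relative interior of $\hat E_{ij}$, and in $B_L$ for a dimensional constant $L$. By Lemma~\ref{lm:rig},
$$
\hn(E_{ij}\cap B_{Lr}(x))\ge cr^{N-1}.
$$
If a point $z$ of this set is not in $G_{ij}(\eta')$, then $\eta'r_z^{N-1}<\eta(r_z+Lr)^{N-1}$, so $r_z\le r$. By \eqref{bad} such points have measure at most $C(\eta/\eta')r^{N-1}$. Hence there is $z\in G_{ij}(\eta')\cap B_{Lr}(x)$. If $j=i$, take $z=x$. In both cases $\ell_i+c_i=\ell_j+c_j$ at $z$, and by \eqref{dens} a limit $\hat z$ of $(z-x)/r$ satisfies $(\ell_j-\ell_i)(\hat z)=-b_j$. Now
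$$
c_k(x)-c_k(y)=(\ell_k-\ell_j)(y-x)+(\ell_j-\ell_i)(z-x)+[c_i(x)-c_i(z)]+[c_j(z)-c_j(y)].
$$
The first two terms add up to $o(r)$, and the last two to at most $(2L+1)\tau'r$ in absolute value. This is a contradiction.

Suppose instead that we are in the Dirichlet case and $y_N<0$. A subsequence of the partitions $((\CC_l-x)/r)_l$ converges to a limit which agrees with $\hat E$ on $\{y_N<-1\}$. Both limits are invariant in the $y_N$ direction, so they coincide. Thus $x$ has distance $o(r)$ from $\CC_i$ and from $\CC_k$, and $(\ell_i-\ell_k)(x)=o(r)$. As $|c_i(x)|\le\tau'r$, this is again a contradiction.

\medskip
For $k=m$, estimate \eqref{bad} bounds the exceptional set. Finally, multiply $c$ by a cut-off function of $\dist(\cdot,\CC)/\delta_n$, with $\delta_n\to0$ slowly. By Step~2 this does not change $c$ on the good sets. It increases the Lipschitz constant by $o(1)$ and makes $Dc\to0$ in measure.
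\end{proof}

The tilt controls only the differences $c_i-c_j$ on the respective faces. The next lemma replaces $c$ by a map which is entirely controlled by these differences.

\begin{lemma}\label{lm:gauge}
For every Lipschitz map $c:\R^N\to\R^m$ supported in $B$ there is $b:\R^N\to\R^m$ such that $b_i-b_j=c_i-c_j$ on $\CC_{ij}$, $\Lip b\le C\Lip c$, $\|b\|_\infty\le C\|c\|_\infty$, and
$$
\|b\|_{L^1(B)}\le C\sum_{i<j}\|c_i-c_j\|_{L^1(\CC_{ij})},\qquad
\|b\|_{H^1(\CC)}\le C\sum_{i<j}\|c_i-c_j\|_{H^1(\CC_{ij})}.
$$
If the last sum stays bounded, $b$ stays in a compact subset of $H^1(B)$. If $m<N$ and $c=0$ on $\{y_N\le0\}$, the same holds for $b$.
\end{lemma}

\begin{proof}
We define $\tilde b_0=0,\tilde b_1,\dots,\tilde b_m$ inductively. On $\CC_{jk}$, $j<k$, prescribe $\tilde b_k:=\tilde b_j+c_k-c_j$. These values agree on $\CC_{ik}\cap\CC_{jk}\subset\CC_{ij}$. Choose $e\in\CC_k\cap\R^m$ parallel to no face of $\CC$, and let $\pi$ be the projection on $e^\perp$. It is bi-Lipschitz on $\partial\CC_k$ and on every face of $\CC$. In the coordinates $t_j:=(\ell_k-\ell_j)/(\ell_k-\ell_j)(e)$, taken modulo $e$,
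$$
\pi\Big(\bigcup_{j<k}\CC_{jk}\Big)=\Big\{\min_{j<k}t_j\le\min_{j>k}t_j\Big\}.
$$
This is a Lipschitz subgraph, or all of $e^\perp$ if $k=m$. Extend the projected data by reflection to a function $g_k$ on $e^\perp$, and set $\tilde b_k:=g_k\circ\pi$. These operations do not affect the variables $y_{m+1},\dots,y_N$. The map $\tilde b$ has all the stated properties except compactness. Since each $e$ is transversal to all faces, we also have
\begin{equation}\label{layer}
\int_{2B\cap\{\dist(\cdot,\CC)<\delta\}}|D\tilde b|^2\le C\delta\sum_{i<j}\|c_i-c_j\|^2_{H^1(\CC_{ij})}.
\end{equation}

Let $\varrho$ be a mollifier supported in $B_{1/2}\cap\{z_N>0\}$, and put
$$
b(y):=\int\tilde b\big(y-\dist(y,\CC)z\big)\varrho(z)\,dz .
$$
The maps $y\mapsto y-\dist(y,\CC)z$ are uniformly bi-Lipschitz and fix $\CC$. Hence $b$ inherits the properties of $\tilde b$, including \eqref{layer} on $B$. On $B\cap\{\dist(\cdot,\CC)>\delta\}$ the operator $\tilde b\mapsto Db$ has a bounded kernel, so it is compact in $L^2$. Together with \eqref{layer}, this gives compactness in $H^1(B)$.
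\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:str}]
Take $B'\subset\subset B''\subset\subset B$. Apply Lemma~\ref{lm:lip} in a ball larger than $B''$, with a Lipschitz constant much smaller than $\min\{\tau,1\}$, and put $\Psi:=I+c^n$. By Lemma~\ref{lm:iso}, $\Psi(E^n_{ij})$ and $\CC_{ij}$ differ in $B''$ by a set of measure $C\mu_n(B)$.

Let $\hat c:=c^n\circ\Psi^{-1}$. On $\CC_{ij}$ we have $\hat c_i-\hat c_j=(\ell_j-\ell_i)\circ\Psi^{-1}$, and the tangential gradient of $\ell_j-\ell_i$ on $E^n_{ij}$ is at most $C|\nu_{E^n}-n_{ij}|$. With Poincar\'e's inequality, this gives
$$
\|\hat c_i-\hat c_j\|_{L^1(\CC_{ij}\cap B'')}\le C(h_n+\e_n^2),\qquad\|\hat c_i-\hat c_j\|_{H^1(\CC_{ij}\cap B'')}\le C\e_n .
$$
Let $\zeta\in C^1_c(B'')$ equal $1$ near $\overline{B'}$. Let $b$ be associated with $\zeta\hat c$ by Lemma~\ref{lm:gauge}, and set $Y_n:=b\circ\Psi$. Properties (a), (c), and (d) follow from that lemma. For the compactness we also use that $\Psi\to I$ uniformly and $D\Psi\to I$ in measure.

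On $B'$ we have $I+Y_n=(I+T)\circ\Psi$, where $T:=b-\zeta\hat c$. The function $T_i-T_j$ vanishes on $\CC_{ij}$ and has a small Lipschitz constant, while $\dist(\cdot,\CC_{ij})\le C(\ell_i-\ell_j)$ on $\overline{\CC_i}$. Hence $I+T$ maps each $\overline{\CC_i}$ into itself, and therefore $\CC$ into itself. This proves (b).
\end{proof}

\section{Linearization of competitors}\label{sec:lin}

We now show that competitors of low energy are described, to first order, by an infinitesimal variation.

\begin{theorem}\label{th:lin}
Let $v_n\to u$ in $L^1(\Om)$ with $v_n\in SBV(\Om)$ and $|v_n|\le M$. Let $z_n\to0$ in $\ZZ$, and assume
$$
d_n:=\|v_n-u-z_n\|_1>0,\qquad F(v_n)-F(u)\le Cd_n^2 .
$$
Then there is $(X,w)\in\XX\times\WW$, with $X$ either nontrivial or zero, such that along a subsequence
$$
\frac{v_n-u-z_n}{d_n}\Rightarrow w-X\cdot Du,\qquad Q(X,w)\le\liminf_n\frac{F(v_n)-F(u)}{d_n^2}.
$$
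\end{theorem}

We first prove this for sequences which are regular near the tips. Identify $\R^2$ with the complex plane, and write $K=\{p+\gamma(r)\}$ near $p\in P$, with $|\gamma(r)|=r$.

\begin{definition}\label{def:tame}
The sequence $v_n$ is {\em tame} if there is $\rho>0$ such that, for every $p\in P$ and up to null sets,
$$
S_{v_n}\cap B_\rho(p+q_n)=\{p+q_n+e^{\mathrm i\alpha_n(r)}\gamma(r):\ 0<r<\rho\},
$$
where $\alpha_n\in C^1((0,\rho])$ and $|q_n|+|\alpha_n(\rho)|+\sup_r|r\alpha_n'(r)|\to0$. If $P$ is empty, every sequence is tame.
\end{definition}

\begin{proposition}\label{prop:tame}
Theorem~\ref{th:lin} holds if $v_n$ is tame and $z_n=0$.
\end{proposition}

The following approximate paired calibrations will be used in the proof.

\begin{lemma}\label{lm:cal}
For every chart $V$ and every $\delta>0$ there are $C^1$ fields $\xi_0,\dots,\xi_m$ on $V$, tangent to $\partial_N\Om$, such that $\xi_{ij}:=\xi_j-\xi_i$ satisfies $|\xi_{ij}-\nu_{ij}|\le\delta$ on $K_{ij}$ and
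$$
1-\xi_{ij}\cdot e\ge\tfrac1{16}|e-\nu_{ij}|^2-\delta\qquad\text{on }V\cap\overline\Om,\text{ for every unit vector }e.
$$
\end{lemma}

\begin{proof}
The conditions are convex, so by a partition of unity it suffices to satisfy them near each $x\in V\cap\overline\Om$. By \eqref{angles}, to the phases adjacent to $x$ we can assign vectors $\xi_i$ with zero sum and $\xi_{ij}=\nu_{ij}(x)$. They are the vertices of a regular simplex of side $1$, so $|\xi_i|<1/\sqrt2$. To the other phases we assign $0$.

If both phases are adjacent to $x$, then $1-\xi_{ij}\cdot e=\frac12|e-\nu_{ij}(x)|^2$. Otherwise $1-\xi_{ij}\cdot e\ge\frac14$. Thus these constant fields work near $x$. If $x\in\partial_N\Om$, they are tangent at $x$ by \eqref{angles}, and we project them on $(\nabla\sd)^\perp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
We write $S_n:=S_{v_n}$ and pass to subsequences without relabelling. Since $F(v_n)\le F(u)+o(1)$ and the two terms of $F$ are separately lower semicontinuous on open sets, we have $\hn\res S_n\wto\hn\res K$.

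\step{Step 1. Local partitions and the excess.}
We may take $\rho$ small. Choose finitely many charts $V_a$, with concentric smaller charts $V_a''\subset\subset V_a'\subset\subset V_a$, such that the $V''_a$ cover $K\setminus\bigcup_pB_{\rho/8}(p)$. We take them centred on this set and of diameter less than $\rho/16$, and we put $\mathcal U:=\bigcup_aV_a''\cup\bigcup_pB_{\rho/2}(p)$.

By Definition~\ref{def:reg}(iv) we may assume that, in a neighbourhood of $\overline{V_a}$, the values of $u$ on the different phases lie in disjoint compact intervals. Choose a compact interval of positive length inside each gap between them, and call $T$ the union of these intervals. By the coarea formula we can cut $v_n$ at one level in each interval of $T$, so as to obtain a partition $E=E^{a,n}$ of $V_a\cap\Om$ with
\begin{equation}\label{coarea}
\hn(\partial E\setminus S_n)\le C\int_{V_a\cap\{v_n\in T\}}|\nabla v_n|\to0 .
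\end{equation}
Moreover, $E_i\to\chi^{-1}(\CC_i)$ in $L^1$. In a Dirichlet chart we complete $E$ by $\chi^{-1}(\CC_i)$ outside $\Om$, and $\partial E$ denotes the interfaces in $\overline\Om$. Those on $\partial\Om$ are contained in $S_n$, so \eqref{coarea} still holds. In a Neumann chart we apply the results of Section~\ref{sec:str} after an even reflection in $y_N$.

Let $\beta_n:=|\alpha_n|+r|\alpha_n'|$ and $h_{a,n}:=\int_{V'_a\cap\partial E}|(\ell_i-\ell_j)\circ\chi|$. We define
\begin{equation}\label{excess}
\begin{split}
\e_n^2:={}&d_n^2+\hn(S_n\setminus\mathcal U)+\sum_p\Big(|q_n|^2+\int_0^\rho\beta_n^2\Big)\\
&+\sum_a\Big(\hn(\partial E\setminus S_n)+\hn(V_a'\cap S_n\setminus\partial E)+\int_{V_a'\cap\partial E}|\nu_E-\nu_{ij}|^2+h_{a,n}^2\Big).
\end{split}
\end{equation}
The tilt appearing here is comparable with that of the partition $\chi(E)$.

We check that $\e_n\to0$. Let $0\le\theta\in C^1_c(V_a)$ and let $\xi_i$ be as in Lemma~\ref{lm:cal}. The divergence theorem gives $\int_{\partial E}\theta\,\xi_{ij}\cdot\nu_E\to\int_K\theta\,\xi_{ij}\cdot\nu$, while $\int_{S_n}\theta\to\int_K\theta$. Subtracting and using \eqref{coarea}, we find
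$$
\int_{S_n\setminus\partial E}\theta+\frac1{16}\int_{\partial E}\theta|\nu_E-\nu_{ij}|^2\le C\delta+o(1).
$$
So both terms tend to zero, and then $h_{a,n}\to0$ by Lemma~\ref{lm:rig}. At a tip, Hardy's inequality gives $\int_0^\rho\beta_n^k\le C\int_0^\rho|r\alpha_n'|^k+C|\alpha_n(\rho)|^k$. With $k=2$ this completes the proof that $\e_n\to0$. With $k=4$, since $r\alpha_n'\to0$ uniformly and $|\alpha_n(\rho)|\le C\e_n$, it gives
\begin{equation}\label{four}
\int_0^\rho\beta_n^4=o(\e_n^2).
\end{equation}

\step{Step 2. Straightening of the jump set.}
Near a tip, which we place at the origin, set
$$
\bar\alpha_n(x):=\int\alpha_n\big(|x|-t\dist(x,K)\big)\varrho(t)\,dt,\qquad\Phi^p_n(x):=q_n+e^{\mathrm i\bar\alpha_n(x)}x,
$$
where $\varrho$ is a mollifier supported in $(0,\frac12)$. The map $\Phi_n^p$ sends circles to circles and $K$ to $S_n$. Since $|x||\nabla\bar\alpha_n|\to0$ uniformly, $D\Phi^p_n$ is uniformly close to the set of rotations, and $\Phi_n^p$ is uniformly bi-Lipschitz. Away from the tip $\Phi_n^p\to I$ in $W^{1,\infty}$.

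The quantity $|\bar\alpha_n|+|x||\nabla\bar\alpha_n|$ is bounded by a multiple of the maximal function of $\beta_n$, evaluated at $|x|$. By \eqref{four} and integration in polar coordinates,
\begin{equation}\label{tipest}
\int_{B_\rho}\omega^2|D\Phi^p_n-I|^k+\int_{K\cap B_\rho}|D_K(\Phi^p_n-I)|^k=
\begin{cases}O(\e_n^2)&\text{if }k=2,\\ o(\e_n^2)&\text{if }k=3,4.\end{cases}
\end{equation}
The same bound shows that the mass of $|\nabla\bar\alpha_n|^2/\e_n^2$ in an annulus does not concentrate along $K$. As in Lemma~\ref{lm:gauge}, it follows that $(\Phi^p_n-I)/\e_n$ is precompact in $H^1$ away from the tip.

Start with the map $\Psi:=I+\sum_p\zeta_p((\Phi_n^p)^{-1}-I)$, where $\zeta_p\in C_c^\infty(B_{3\rho/4}(p))$ equals $1$ on $B_{\rho/2}(p)$. We modify it successively in each chart which does not meet $\bigcup_pB_{\rho/4}(p)$; the other charts lie in $\bigcup_pB_{\rho/2}(p)$. Let $\zeta_a\in C_c^\infty(V_a';[0,1])$ equal $1$ on $V''_a$. Let $Y_n$ be given by Proposition~\ref{prop:str} for $\chi(E)$, with $B=\chi(V'_a)$, with $B'$ containing $\chi({\rm supp}\,\zeta_a)$, and with a small fixed $\tau$. On the support of $\zeta_a$ replace $\Psi$ by
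\begin{equation}\label{patch}
\chi^{-1}\big(\zeta_a\,(I+Y_n)\circ\chi+(1-\zeta_a)\,\chi\circ\Psi\big).
\end{equation}
At every stage $\Psi\to I$ uniformly, and $|D\Psi-I|\le C\tau$ on compact subsets of $\overline\Om\setminus P$ for large $n$, with $C$ independent of $\tau$. Also, $\Psi$ preserves $\Om$ and $\partial\Om$ and fixes $\partial\Om\setminus\Sigma$. Since $\chi\in C^2$, each modification preserves the estimate
\begin{equation}\label{onS}
\int_{S_n}\big(|\Psi-I|^2+|D_{S_n}(\Psi-I)|^2\big)\le C\e_n^2
\end{equation}
and the precompactness of $(\Psi-I)/\e_n$ in $H^1$ away from $P$.

Consider a point of $S_n$ which both maps combined in \eqref{patch} send into $\CC$. For almost every such point, each map sends the tangent plane of $S_n$ to that of a face. Distinct faces are not parallel, so for small $\tau$ the face is the same for both maps. Faces are convex, hence \eqref{patch} sends the point into $K$. It follows that the final map $\Psi_n$ sends $S_n\cap\mathcal U$ into $K$, except for a set of measure $C\e_n^2$.

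The maps $\Psi_n$ are uniformly bi-Lipschitz on the members of a fixed open cover of $\overline\Om$, tend to $I$ uniformly, and preserve $\Om$ and $\partial\Om$. They are therefore uniformly bi-Lipschitz maps of $\overline\Om$ onto itself. Let $\Phi_n=I+X_n$ be their inverses, so that $\Phi_n=\Phi_n^p$ on $B_{\rho/5}(p)$. By \eqref{excess}, $\hn(\Psi_n(\partial E)\setminus K)\le C\e_n^2$. Lemma~\ref{lm:iso} then shows that, on compact subsets of each $V_a$, the partition $E'_i:=\Phi_n(\chi^{-1}(\CC_i))$ satisfies
\begin{equation}\label{same}
|D(1_{E_i}-1_{E_i'})|\le C\e_n^2,\qquad|E_i\triangle E_i'|=o(\e_n^2).
\end{equation}
Here we extend $\Phi_n$ by $I$ outside $\Om$ in a Dirichlet chart, and we work inside $\Om$ in a Neumann chart. Together with \eqref{tipest} and \eqref{onS}, this yields
\begin{equation}\label{bounds}
\hn(S_n\triangle\Phi_n(K))\le C\e_n^2,\qquad\|X_n\|\le C\e_n .
\end{equation}

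Put $Z_n:=-(\sd\circ\Phi_n-\sd-\nabla\sd\cdot X_n)\nabla\sd$. Then $X_n-Z_n$ is admissible and $\|Z_n\|=o(\e_n)$. Hence $X_n/\e_n$ converges weakly, for the norm $\|\cdot\|$, to some $X\in\XX$. The convergence is strong in $L^2(K)$, and in $H^1$ of $\Om$ away from $P$. It follows that $Z_n/\e_n^2\wto Z(X)$ weakly in $W^{1,1}(\Om)$ and in $W^{1,1}(K)$. By criticality,
\begin{equation}\label{first}
L(X_n)=L(Z_n)=\e_n^2L(Z(X))+o(\e_n^2).
\end{equation}

\step{Step 3. The remaining cracks.}
The functions $w_n:=v_n\circ\Phi_n-u$ are uniformly bounded and tend to zero in $L^1$. The set $\Gamma_n:=\Psi_n(S_n)\setminus K$ contains, up to null sets, their jumps outside $K$ and the points of $\partial_D\Om$ where $w_n\ne0$. It has measure at most $C\e_n^2$, and measure zero in the discs $B_{\rho/5}(p)$. Let $\bar\e_n^2:=\e_n^2+\|\nabla w_n\|_{L^2}^2$. We claim that
\begin{equation}\label{level}
\int_{\{|w_n|>t\}}\omega^2=o(\bar\e_n^2)\qquad\text{for every }t>0 .
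\end{equation}
Up to a null set, $\Om\setminus K$ is a finite union of Lipschitz domains $D$, each either contained in some $B_{\rho/5}(p)$ or at positive distance from $P$. Let $f:=\min\{1,(2|w_n|/t-1)^+\}$, so that $|\{f\ne0\}|\to0$. In a domain away from $P$, the Sobolev-Poincar\'e inequality for the $BV$ function $f^2$ gives
$$
\int_Df^2\le C|\{f\neq0\}|^{1/N}\Big(\hn(\Gamma_n)+\int_Df^2+t^{-2}\int_D|\nabla w_n|^2\Big),
$$
and the middle term can be absorbed. In a domain near a tip $f\in H^1(D)$, and
$$
\int_D\omega^2f^2\le\|f\|_{L^6(D)}^2\Big(\int_{\{f\ne0\}}\omega^3\Big)^{2/3}=o(1)\|\nabla w_n\|^2_{L^2}.
$$
This proves \eqref{level}.

The field $\nabla u$ is divergence free and bounded away from $P$, and its normal trace vanishes on $K\cup\partial_N\Om$. Let $w_n^t$ be the truncation of $w_n$ at $\pm t$. The Gauss-Green formula for $BV$ functions \cite{Anz} gives $|\int\nabla u\cdot\nabla w_n^t|\le Ct\,\hn(\Gamma_n)$. By \eqref{level}, $\int\nabla u\cdot\nabla(w_n-w_n^t)=o(\bar\e_n^2)$. As $t$ is arbitrary,
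\begin{equation}\label{cross}
\int_\Om\nabla u\cdot\nabla w_n=o(\bar\e_n^2).
\end{equation}
Moreover, $\Psi_n$ maps $V_a\cap\{v_n\in T\}$ into $\{|w_n|>t\}$ for a fixed $t>0$. By \eqref{coarea} and \eqref{level},
\begin{equation}\label{holes}
\hn(\partial E\setminus S_n)\le C\int_{\{|w_n|>t\}}(1+|\nabla w_n|)=o(\bar\e_n^2).
\end{equation}

\step{Step 4. Expansion of the energy.}
Choose a $C^1$ partition of unity on $\overline\Om$ consisting of the following functions:
\begin{itemize}
\item $\theta_0$, which vanishes near $K$ and is positive on $\overline\Om\setminus\mathcal U$;
\item $\theta_a$, compactly supported in $V_a$ and positive on $\overline{V'_a}$;
\item $\theta_p$, compactly supported in $B_{\rho/5}(p)$ and positive on $\overline{B_{\rho/6}(p)}$.
\end{itemize}
Note that $\theta_p=1$ near $p$. With $\mathbf A_n:=A(DX_n)$, set
\begin{align*}
\mathcal B_n(\theta)&:=\int_\Om\theta\big((\mathbf A_n-I-A_1(DX_n))[\nabla u,\nabla u]+2(\mathbf A_n-I)[\nabla u,\nabla w_n]+\mathbf A_n[\nabla w_n,\nabla w_n]\big),\\
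\mathcal S_n(\theta)&:=\int_{S_n}\theta\circ\Psi_n-\int_K\theta\,(1+\dv_KX_n).
\end{align*}
A change of variables gives the identity
\begin{equation}\label{split}
F(v_n)-F(u)=L(X_n)+2\int_\Om\nabla u\cdot\nabla w_n+\sum_\theta\big(\mathcal B_n(\theta)+\mathcal S_n(\theta)\big).
\end{equation}
By \eqref{bounds}, \eqref{first}, and \eqref{cross}, the right-hand side is at least $c\|\nabla w_n\|_{L^2}^2-C\e_n^2$. The left-hand side is at most $C\e_n^2$. Hence $\bar\e_n\le C\e_n$.

We apply Lemma~\ref{lm:transp} locally. Away from $P$ we join $I$ to $\Phi_n$ by linear interpolation, performed in a chart near the boundary. Near a tip we multiply $q_n$ and $\alpha_n$ by $t$. We obtain $(u\circ\Psi_n-u)/\e_n\Rightarrow-X\cdot Du$. Since $v_n-u=w_n\circ\Psi_n+(u\circ\Psi_n-u)$, the functions $w_n/\e_n$ are bounded in $L^1$. Their gradients are bounded in $L^2$. Their jumps outside $K$ and their traces on $\partial_D\Om$ have mass $O(\e_n)$. Therefore there is $w\in\WW$ such that $w_n/\e_n\to w$ in $L^1$, $\nabla w_n/\e_n\wto\nabla w$ in $L^2$, and
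\begin{equation}\label{conv}
(v_n-u)/\e_n\Rightarrow w-X\cdot Du .
\end{equation}

On the supports of $\theta_0$ and $\theta_a$, the field $\nabla u$ is bounded, $DX_n/\e_n$ converges strongly in $L^2$, and $\mathbf A_n\to I$ boundedly in measure. For these weights the first two terms of $\mathcal B_n(\theta)/\e_n^2$ converge, and the third is lower semicontinuous. Thus $\liminf\mathcal B_n(\theta)/\e_n^2$ is at least the bulk part of $Q_\theta(X,w)$. Also,
\begin{equation}\label{far}
\mathcal S_n(\theta_0)\ge c\,\hn(S_n\setminus\mathcal U).
\end{equation}

\step{Step 5. The surface term in a chart.}
Let $\theta=\theta_a$, $\theta_n:=\theta\circ\Psi_n$, and $a_n:=\cof(D\Phi_n)\nu$ on $K$. Let $G$ be the set where $E$ and $E'$ have the same interface, with the same phases on each side. By \eqref{same}, the rest of $\partial E$ and of $\partial E'$ has measure $O(\e_n^2)$ in the support of $\theta_n$. The divergence theorem for the fields $\theta_n\xi_i$ on $E_i$ and on $E'_i$, together with \eqref{same}, gives
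$$
\int_{\partial E\setminus G}\theta_n\,\xi_{ij}\cdot\nu_E=\int_{\partial E'\setminus G}\theta_n\,\xi_{ij}\cdot\nu_{E'}+o(\e_n^2)
\ge\int_{K\setminus\Psi_n(G)}\theta\,\nu\cdot a_n-C\delta\e_n^2-o(\e_n^2),
$$
with $C$ independent of $\delta$. We use the inequality in Lemma~\ref{lm:cal} on $\partial E\setminus G$, the area formula on $G$, and \eqref{holes}. As $\delta$ is arbitrary and $\nu\cdot a_n=1+\dv_KX_n+\nu\cdot R(DX_n)\nu$, we obtain
\begin{equation}\label{surf}
\begin{split}
\mathcal S_n(\theta)\ge{}&\int_K\theta\,\nu\cdot R(DX_n)\nu+\int_{\Psi_n(G)}\theta\,(|a_n|-\nu\cdot a_n)\\
&+\frac1{16}\int_{\partial E\setminus G}\theta_n|\nu_E-\nu_{ij}|^2+\int_{S_n\setminus\partial E}\theta_n-o(\e_n^2).
\end{split}
\end{equation}
The tangential part of $a_n$ is $a_n^\parallel=-(D_KX_n)^T\nu+O(|D_KX_n|^2)$, and $|a_n|-\nu\cdot a_n=|a_n^\parallel|^2/(|a_n|+\nu\cdot a_n)$. By weak lower semicontinuity in $L^2(K)$,
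\begin{equation}\label{tilt}
\liminf_n\e_n^{-2}\int_{\Psi_n(G)}\theta\,(|a_n|-\nu\cdot a_n)\ge\frac12\int_K\theta|(D_KX)^T\nu|^2 .
\end{equation}

The first term in \eqref{surf} has no sign. We claim that it converges:
\begin{equation}\label{null}
\e_n^{-2}\int_K\theta\,\nu\cdot R(DX_n)\nu\to\int_K\theta\,\nu\cdot R_2(DX)\nu .
\end{equation}
Write $\chi\circ\Phi_n=\chi+W_n\circ\chi$ and $G_n:=(D\chi)^{-1}(DW_n\circ\chi)D\chi$. Let $W$ be the limit of $W_n/\e_n$. Since $\chi\in C^2$, the tangential part of $(DX_n-G_n)/\e_n$ converges strongly in $L^2(K)$. The terms containing this difference pass to the limit as products of a strongly and a weakly convergent factor. So it suffices to prove the analogue of \eqref{null} for $G_n$.

Up to an error $C\delta$ on both sides, we may also replace the first $\nu$ by $\xi_{ij}$. Put $\hat\xi_i:=(\theta\,D\chi\,\xi_i/|\det D\chi|)\circ\chi^{-1}$. The rows of $R(DW_n)$ are divergence free by Piola's identity, hence
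$$
\int_K\theta\,\xi_{ij}\cdot R(G_n)\nu=\int_{\chi(K)}(\hat\xi_j-\hat\xi_i)\cdot R(DW_n)n_{ij}=-\sum_i\int_{\CC_i\cap\chi(\Om)}D\hat\xi_i:R(DW_n).
$$
There is no term on $\{y_N=0\}$. Indeed, in a Dirichlet chart $W_n=0$ there. In a Neumann chart $W_n$ and $\hat\xi_i$ are tangent to it, and then $R(DW_n)$ maps the normal to a normal vector. The same identity holds for $R_2$, and extends to $W$ by density in $\XX$. Finally, $DW_n$ is bounded and $DW_n/\e_n\to DW$ strongly in $L^2$ in the bulk, so $R(DW_n)/\e_n^2\to R_2(DW)$ in $L^1$. This proves \eqref{null}.

\step{Step 6. The energy near a tip.}
Let $\theta=\theta_p$. On its support $S_n=\Phi_n(K)$ and $\mathbf A_n\to I$ uniformly. Taylor's formula and \eqref{tipest} give
$$
\mathcal B_n(\theta)+\mathcal S_n(\theta)=Q_\theta(X_n,w_n)+o(\e_n^2).
$$
Let $y_n:=w_n/\e_n-w$, and let $U_n$ be $X_n/\e_n-X$ minus its value at $p$. Both tend to zero weakly, so
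$$
\e_n^{-2}Q_\theta(X_n,w_n)=Q_\theta(X,w)+Q_\theta(U_n,y_n)+o(1).
$$
For small $s$ take $\zeta\in C^1_c(B_s(p);[0,1])$ equal to $1$ near $p$. Away from $p$ we have $U_n\to0$ in $H^1(\Om)$ and in $L^2(K)$, and $y_n\to0$ in $L^2$. As $R_2=0$ in the plane, it follows that
$$
Q_{\theta-\zeta^2}(U_n,y_n)\ge\frac12\int_K(\theta-\zeta^2)|(D_KU_n)^T\nu|^2-o(1),\qquad
Q_{\zeta^2}(U_n,y_n)=Q(\zeta U_n,\zeta y_n)+o(1).
$$
For the same reason, the upper limit of $\|\zeta U_n\|+\|\nabla(\zeta y_n)\|_{L^2}$ is bounded independently of $s$. We apply Lemma~\ref{lm:gard}, and let first $n\to\infty$ and then $s\to0$. This gives
\begin{equation}\label{attip}
\e_n^{-2}\big(\mathcal B_n(\theta_p)+\mathcal S_n(\theta_p)\big)\ge Q_{\theta_p}(X,w)+c_0\int_K\theta_p|(D_KU_n)^T\nu|^2-o(1).
\end{equation}

\step{Step 7. Conclusion.}
Inserting \eqref{first}, \eqref{cross}, and the estimates of Steps 4--6 in \eqref{split}, we obtain
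\begin{equation}\label{lsc}
\liminf_n\e_n^{-2}(F(v_n)-F(u))\ge Q(X,w).
\end{equation}
It remains to compare $\e_n$ with $d_n$. We claim that
\begin{equation}\label{claim}
X\text{ trivial}\quad\Longrightarrow\quad X=0\ \text{ and }\ F(v_n)-F(u)\ge c(\e_n^2-d_n^2)-o(\e_n^2).
\end{equation}

Let $X$ be trivial. Then $q_n=o(\e_n)$, and \eqref{same} gives
$$
h_{a,n}\le C\int_K(|X_n\cdot\nu|+|X_n|^2)+C\e_n^2=o(\e_n).
$$
Similarly, by \eqref{bounds}, $\dist(\cdot,K)/\e_n$ tends to zero in measure on the arcs of Definition~\ref{def:tame}. Hence $\alpha_n/\e_n$, which is bounded in $H^1_{loc}((0,\rho])$, tends to zero locally uniformly in $(0,\rho]$. By this fact and Proposition~\ref{prop:str}(d), all the displacements combined in Step~2 are $o(\e_n)$ in $L^1$. Therefore $X=0$.

Now the terms \eqref{first} and \eqref{null} are negligible, and the limiting bulk terms are nonnegative. On $\Psi_n(G)$ we have $|\nu_E-\nu_{ij}|^2\circ\Phi_n\le C(|a_n|-\nu\cdot a_n)+C|X_n|^2$. Thus \eqref{far}, \eqref{surf}, and \eqref{attip} show that $C(F(v_n)-F(u))+o(\e_n^2)$ bounds
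\begin{equation}\label{ctrl}
\hn(S_n\setminus\mathcal U)+\sum_a\Big(\hn(V_a'\cap S_n\setminus\partial E)+\int_{V'_a\cap\partial E}|\nu_E-\nu_{ij}|^2\Big)+\sum_p\int_{K\cap B_{\rho/6}(p)}|(D_KX_n)^T\nu|^2 .
\end{equation}
The quantity \eqref{ctrl} also controls $\int_0^\rho\beta_n^2$, up to $o(\e_n^2)$. Indeed, for $r<\rho/6$ we have $|(D_KX_n)^T\nu|=|(r\alpha_n)'|+O(\rho\beta_n+\beta_n^2)$. There we use \eqref{four}, the smallness of $\rho$, and Hardy's inequality $\int_0^s\alpha_n^2\le4\int_0^s|(r\alpha_n)'|^2$. For $r\ge\rho/6$ the arc lies in $\bigcup_aV_a'$, and $|r\alpha_n'|$ is bounded by a multiple of its tilt plus $C(|\alpha_n|+|q_n|)$, which is $o(\e_n)$.

Apart from $d_n^2$, the other terms of \eqref{excess} are $|q_n|^2$, $h_{a,n}^2$, and the quantity in \eqref{holes}. All of them are $o(\e_n^2)$. This proves \eqref{claim}.

By \eqref{conv}, $d_n/\e_n\to\sigma:=\|w-X\cdot Du\|_1$. If $\sigma=0$, then $X$ is trivial by Proposition~\ref{prop:upper}(c), and \eqref{claim} contradicts $F(v_n)-F(u)\le Cd_n^2$. Hence $\sigma>0$. By \eqref{conv}, \eqref{lsc}, and \eqref{claim}, the pair $(X,w)/\sigma$ has the required properties.
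\end{proof}

\begin{remark}\label{rm:move}
We need Proposition~\ref{prop:tame} also for two sequences of critical points $(u_n,K_n)$ converging to $(u,K)$.
\begin{itemize}
\item[(A)] $u_n=u+z_n$ and $K_n=K$, with $z_n\to0$ in $\ZZ$.
\item[(B)] $\Om=B_1$, $\partial_D\Om=\partial B_1$, $(u,K)=(\pm u_*,K_*)$, and $(u_n,K_n)$ is a blow-up sequence of a critical point at a tip.
\end{itemize}
The pair $(u_n,K_n)$ replaces $(u,K)$ in the boundary condition, in the definition of tameness, and in the expressions $v_n-u$ and $F(v_n)-F(u)$. The limit objects still refer to $(u,K)$.

The same proof applies. In both cases $K_n=\Lambda_n(K)$, where $\Lambda_n=I$ in (A) and $\Lambda_n$ rotates the circles centred at $0$ in (B). We have $\Lambda_n\to I$ in $W^{1,\infty}$, and in $C^2$ away from $P$. By \eqref{asym}, $u_n\circ\Lambda_n\to u$ uniformly and $|\nabla(u_n\circ\Lambda_n-u)|\le o(1)\,\omega$. We carry out the $n$-th construction for $(u_n,K_n)$, composing the charts, the weights, and $\bar\alpha_n$ with $\Lambda_n^{-1}$. The constants are uniform because the charts converge in $C^2$, and the fields of Lemma~\ref{lm:cal} serve for $K_n$ with $2\delta$ in place of $\delta$.

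The two first order terms in \eqref{split} are estimated, as in \eqref{first} and \eqref{cross}, by the exact Euler equations of $(u_n,K_n)$. The other integrals whose limits are taken have integrands of $L^1$-norm $O(\e_n^2)$, or $O(\e_n)$ in Lemma~\ref{lm:transp}. After composition with $\Lambda_n$ their coefficients converge uniformly, relative to the appropriate power of $\omega$. Their limits are therefore unchanged.
\end{remark}

To remove the assumption of tameness we replace competitors by penalized minimizers near the tips. In the next two lemmas $N=2$.

\begin{lemma}\label{lm:tame}
Let $v_n\to u$ in $L^1$ with $\hn\res S_{v_n}\wto\hn\res K$. If the $v_n$ are penalized minimizers, with fixed bounds, in small discs $B_{2\rho}(p)$, $p\in P$, then the sequence is tame with radius $\rho$.
\end{lemma}

\begin{proof}
By the density lower bound, $K_{v_n}\to K$ locally in the Hausdorff distance in these discs. By Theorem~\ref{th:known}(c) and (d), $K_{v_n}$ is there an arc with an endpoint $p_n\to p$, and it converges in $C^1$ away from $p$. Let $\phi_n(r)$ be the Hausdorff distance of $K_{v_n}\cap B_r(p_n)$ from the closest radius of $B_r(p_n)$, divided by $r$. We claim that $\phi_n(r_n)\to0$ whenever $r_n\to0$.

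Otherwise $\phi_n(r_n)\ge\eta$ along a subsequence, for some $\eta\in(0,\e_0/4)$. There is $s>0$ such that $\phi_n<\eta$ on $[t,s]$ for every fixed $t>0$ and all large $n$. Enlarging $r_n$, we may therefore assume that $\phi_n<\eta$ on $[2r_n,s]$, while still $r_n\to0$ and $\phi_n(r_n)\ge\eta$. A limit of $(K_{v_n}-p_n)/r_n$ is close to a radius in all large discs. By (c) it is a single arc with one endpoint, so by (b) it is a half-line. The endpoint is the origin, since otherwise (d) would make $p_n$ an interior point of a curve. This contradicts $\phi_n(r_n)\ge\eta$.

By the claim and (d), the sets $(K_{v_n}-p_n)/r_n$ approach a half-line issuing from $0$, in $C^1$ on annuli, for every $r_n\to0$. Hence $K_{v_n}$ is a graph in polar coordinates around $p_n$, with $r\alpha_n'\to0$ uniformly.
\end{proof}

\begin{lemma}\label{lm:pen}
Let $p\in P$ and let $s$ be small enough. Then $u$ is the unique minimizer of $F(v)+s^{-2}\|v-u\|_{L^2}^2$ among the functions equal to $u$ outside $B_s(p)$.
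\end{lemma}

\begin{proof}
Suppose this fails for some $s_n\to0$, and put $u_n(x):=s_n^{-1/2}(u(p+s_nx)-u(p))$. We may assume $u_n\to u_*$. In $\Om=B_1$, with Dirichlet datum $u_n$, the functional $F(v)+\|v-u_n\|^2_{L^2}$ has a minimizer $v_n\ne u_n$. The $v_n$ are uniformly bounded by truncation.

Extend $v_n$ by $u_n$ to $B_2$. By compactness and lower semicontinuity in $SBV$, a subsequence converges to some $v$ with $F(v)+\|v-u_*\|_{L^2}^2\le F(u_*)$. By Theorem~\ref{th:known}(a), $v=u_*$ and the energies converge. Thus $v_n$ is tame by Lemma~\ref{lm:tame}, with respect to $K_*$ and hence also to $K_n$. Remark~\ref{rm:move}(B) provides a pair $(X,w)$ for the model crack tip with
$$
Q(X,w)\le\liminf_n\frac{F(v_n)-F(u_n)}{\|v_n-u_n\|_1^2}\le\liminf_n\frac{-\|v_n-u_n\|_{L^2}^2}{\|v_n-u_n\|^2_1}\le-\frac1\pi .
$$
This contradicts Proposition~\ref{prop:upper}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lin}]
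Tame sequences are covered by Remark~\ref{rm:move}(A), so we may assume $N=2$. Fix $s$ as in Lemma~\ref{lm:pen} for all tips. For $\lambda\ge s^{-2}$ let $\bar v_n$ minimize $F(v)+\lambda\|v-v_n\|_{L^2}^2$ among the functions equal to $v_n$ outside $\bigcup_pB_s(p)$. Then $|\bar v_n|\le M$. Every limit point $\bar v$ equals $u$ outside the discs and satisfies $F(\bar v)+\lambda\|\bar v-u\|_{L^2}^2\le F(u)$. By Lemma~\ref{lm:pen}, $\bar v_n\to u$, with convergence of the energies. By Lemma~\ref{lm:tame}, the sequence is tame with radius $s/2$.

By a diagonal argument the same holds with $\lambda=\lambda_n\to\infty$ slowly enough. Let $\bar d_n:=\|\bar v_n-u-z_n\|_1$ and $t_n:=\|\bar v_n-v_n\|_1$. The tame case implies $F(\bar v_n)-F(u)\ge-C\bar d_n^{\,2}$, since $Q$ is finite. Hence
$$
c\lambda_nt_n^2\le F(v_n)-F(\bar v_n)\le Cd_n^2+C\bar d_n^{\,2}\le C(d_n^2+t_n^2),
$$
so $t_n=o(d_n)$. As $F(\bar v_n)\le F(v_n)$, the tame case applies to $\bar v_n$, and its conclusions transfer to $v_n$.
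\end{proof}

\section{Minimality results}\label{sec:min}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\kappa'$ be the lower limit in \eqref{main}. By Proposition~\ref{prop:upper}(a), $\kappa'$ is at most the infimum on the right-hand side. Take a sequence $v_n$ realizing $\kappa'$, and $z_n\in\ZZ$ with $d_n:=\|v_n-u-z_n\|_1=\|v_n-u\|_*$. Theorem~\ref{th:lin} provides $(X,w)$ with $Q(X,w)\le\kappa'$. By \eqref{strict}, for every $z\in\ZZ$,
$$
\|w-X\cdot Du-z\|_1=\lim_n\|v_n-u-z_n-d_nz\|_1/d_n\ge1,
$$
with equality for $z=0$. Thus $\|w-X\cdot Du\|_*=1$. This proves \eqref{main} and shows that $(X,w)$ attains the minimum.

Assume that the second variation is positive definite. If $X$ is nontrivial, then $\kappa\ge\frac12\delta^2\!F[X]>0$. Otherwise $X=0$, and $\kappa=\int|\nabla w|^2>0$ because $w\notin\ZZ$. Conversely, let $\kappa>0$ and let $X'$ be nontrivial. By Proposition~\ref{prop:upper}(c), $Q(X',w')\ge\kappa\|w'-X'\cdot Du\|_*^2>0$ for every $w'\in\WW$. Hence $\delta^2\!F[X']>0$.

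Finally, let $\kappa>0$, and let $v$ be $L^1$-close to $u$ with $F(v)\le F(u)$. By \eqref{main}, its truncation at $\pm M$ equals $u+z$ for a small $z\in\ZZ$. Since $|u+z|<M$, we conclude that $v=u+z$.
\end{proof}

In small balls no stability assumption is needed.

\begin{theorem}\label{th:small}
For every critical point $(u,K)$ there is $r>0$ such that $F(v)>F(u)$ whenever $v\in SBV(\Om)$ is different from $u$ and coincides with $u$ outside a ball of radius $r$.
\end{theorem}

\begin{proof}
Otherwise there are $v_n\ne u$ with $F(v_n)\le F(u)$, equal to $u$ outside balls shrinking to a point. By truncation we may assume $|v_n|\le M$. Theorem~\ref{th:lin}, with $z_n=0$, gives a measure $w-X\cdot Du$ of mass one which is supported at that point. This is impossible, since such measures have no atoms.
\end{proof}

In the framework of \cite{CMM} the set $K$ may have arbitrary singularities of $\hn$-measure zero, but only a smooth portion $\Gamma$ of it is deformed. The proof of \cite[Theorem~5.1]{CMM} reduces to the case where $\Gamma$ is compactly contained in the domain $U$. In that case formula \eqref{pull} gives the following improvement.

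\begin{proposition}\label{prop:lip}
Let $N\ge2$. Let $(u,K)$ be a critical point in $U$ with respect to $\Gamma\subset\subset U$, with second variation positive definite on $H^1_0(\Gamma)$, all in the sense of \cite{CMM}. There is $\delta>0$ such that $F(v,\Phi(K))>F(u,K)$ in $U$ whenever $\|\Phi-I\|_{W^{1,\infty}}\le\delta$, $\Phi=I$ on $K\setminus\Gamma$, $\Phi(\Gamma)\ne\Gamma$, and $(v,\Phi(K))$ is an admissible pair with $v=u$ on $\partial U$.
\end{proposition}

\begin{proof}
The set $\Phi(\Gamma)$ is the normal graph of a function $\varphi\in H^1_0(\Gamma)\setminus\{0\}$ with $\|\varphi\|_{W^{1,\infty}}\le C\delta$. Extend $\varphi\nu$ constantly along the normals and cut it off in a fixed tubular neighbourhood, where $\nabla u$ is bounded. This gives a field $X$ with $(I+X)(K)=\Phi(K)$. Let $w:=v\circ(I+X)-u$. By \eqref{pull} and criticality,
$$
F(v,\Phi(K))-F(u,K)\ge Q_1(X,w)-C\delta\big(\|\varphi\|^2_{H^1}+\|\nabla w\|_{L^2}^2\big).
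$$
By \cite[Corollaries~3.12 and~4.8]{CMM} and density, $Q_1(X,w)\ge c\|\varphi\|_{H^1}^2$. By its definition, $Q_1(X,w)\ge\frac12\|\nabla w\|_{L^2}^2-C\|\varphi\|^2_{H^1}$. A convex combination of these two bounds absorbs the error when $\delta$ is small.
\end{proof}

\begin{remark}
Consider the example of \cite{MM,CMM}, where $\Om=(x_0,x_0+\ell)\times(-y_0,y_0)$, $\partial_D\Om=\partial\Om$, and $u(x,y)=x\,{\rm sign}\,y$. Take $x_0>0$, so that the jump does not vanish. Here $K$ meets the Dirichlet boundary, a case excluded in \cite{BM}. By \cite[Proposition~7.1]{CMM} and Theorem~\ref{th:main}, $u$ is an $L^1$-local minimizer with quadratic growth if and only if $\frac{2\ell}\pi\tanh\frac{2\pi y_0}\ell<1$. The calibration of \cite{MM} requires a stronger inequality and applies to competitors whose extended graph is close to that of $u$.
\end{remark}

\end{document}
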